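# Identification of herd effects from vaccine trials with unmeasured exposure

Claude

*Autonomous unpublished manuscript*

**Abstract.** An individually randomized trial measures how well a vaccine protects its recipients, but a vaccination program is judged by what it does to the epidemic. The step from one to the other is usually taken with a model that specifies contact rates, the distribution of susceptibility and the vaccine's mode of action. We show that the trial can replace these specifications, although exposure is never measured. In a general class of epidemics with unobserved heterogeneity, the people infected under a vaccination policy lie between those infected in the trial by two computable dates. The resulting bounds are sharp for any set of admissible transmission patterns. When cases are exchangeable as sources of infection and the generation interval is known, the dates coincide. The outcome of mass vaccination then equals that of the trial stopped on the first day when coverage times the risk difference reaches the prevalence of infection. This extends the classical critical coverage formula to the whole relation between coverage and risk, and gives root-$n$ estimators. We also treat unknown contact matrices, unmeasured differences in infectiousness, households and changing contact rates.

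## Introduction

Vaccination programs are adopted on the strength of randomized controlled trials (RCTs), and they are meant to change the course of an epidemic. A trial that enrolls a small part of the population cannot change that course. It measures the protection of a vaccinee who is surrounded by unvaccinated people. The further protection that arises when many are vaccinated is usually studied by comparing communities with different coverage [1–3].

Stensrud and Smith [4] showed that a blinded RCT identifies the relative causal effect conditional on exposure (CECE) even though exposure is unmeasured, and related arguments bound vaccine waning [5]. They left open how such effects generalize to populations with interference. In practice, the estimated efficacy is inserted into a transmission model [6]. The answer then depends on contact rates, on the distribution of susceptibility, and on whether the vaccine is leaky or all-or-nothing [7]. A recent calibration method still needs the distribution of protection to be specified correctly [8].

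This article shows that population-level effects can be identified, or sharply bounded, without these inputs. A trial passes through every level of cumulative exposure below its final one. If mass vaccination ends the epidemic at one of these lower levels, then the trial has already displayed the outcome, on an earlier day. We show how to find that day without measuring exposure.

The argument uses several earlier ideas. Exposure thresholds, and the description of final size as a first crossing, come from Sellke [9] and Scalia-Tomba [10]. Diekmann and Inaba [11] showed that separable heterogeneity enters an epidemic model through one nonlinear function, which they derive from a specified trait distribution. Britton [12] bounded the critical coverage from final-size data on homogeneous types with an unknown contact matrix. Delmas et al. [13] found an allocation that gives herd immunity in an endemic model whatever the contact pattern. Manski [14] and Lazzati [15] used monotonicity to bound effects under social interactions, and Shirani and Bayati [16] learn how population averages evolve during an experiment. To our knowledge, the representation of a policy as a stopped trial, the resulting coverage formula and the sharp bounds are new.

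Sections *Data Structure* and *Causal Parameters* introduce the setting. Section *Identification* contains the main results, the most general being Proposition 3. Sections *Sensitivity Analysis* and *Time-Varying Contact Rates* relax the assumptions. Section *Estimation* shows when the parametric rate is attainable, and Section *Example* illustrates the results. Proofs are in the appendices.

## Data Structure

Consider a blinded RCT whose $n$ participants come from a much larger population in which nobody else is vaccinated. Let $A\in\{0,1\}$ indicate assignment to vaccine at time 0. Let $L\in\{1,\dots,d\}$ be a baseline stratum, such as age group or site, with known population shares $\pi_l>0$.

Participants are followed until time $H\le\infty$. Those with infection time $T<H$ are *cases*. For a case we observe $T$, an integrable outcome $Y\ge0$ (for example hospitalization, or simply $Y=1$), and optionally a marker $V$ of infectiousness. We call $O=(L,A,T,V)$ the *record* of the case. Nothing about exposure is observed. For $t\le H$, define

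$$F_l^a(t)=P(T<t\mid A=a,L=l),\qquad \mu_l^a(t)=\mathbb E\{Y1(T<t)\mid A=a,L=l\}.$$

We take $F_l^a$ to be continuous, and omit $l$ when $d=1$.

Each person has fixed traits $U$, which include $L$ and are otherwise unobserved. Their distribution, on a standard Borel space, is unrestricted.

**Assumption (Randomization).** Within each stratum, participants are an iid sample of those uninfected at time 0. Given $L$, treatment is independent of $U$ and both arms have positive probability.

An *individual*, written $i$ or $j$, is a pair of traits and treatment. A *policy* $p=(p_1,\dots,p_d)$ vaccinates a random fraction $p_l$ of stratum $l$ at time 0, and $\mathbb E_p$ averages over individuals $j$ in the resulting population. Let $T_i^p\in[0,\infty]$ be the infection time of $i$ under $p$. The trial takes place under $p=0$, and we write $T_i=T_i^0$.

**Assumption (Stable thresholds).** There are measurable $Q_i\in[0,\infty]$, $B_i$ and $K_{ij}$, none depending on $p$, such that

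$$\Lambda_i^p(t)=B_i(t)+\mathbb E_p\{K_{ij}(t-T_j^p)\},\qquad T_i^p<t\iff \Lambda_i^p(t)>Q_i. \tag{1}$$

The functions $B_i$ and $K_{ij}$ are continuous and nondecreasing, with $B_i(0)=0$ and $B_i(\infty)+\mathbb E_pK_{ij}(\infty)<\infty$. For some latent period $\delta>0$, $K_{ij}(r)=0$ when $r\le\delta$. The outcome $Y_i$ that follows infection does not depend on $p$.

Here $\Lambda_i^p$ is cumulative exposure, and $B_i$ is the part due to initial and imported cases. The function $K_{ij}(r)$ describes the exposure that sources like $j$ deliver to $i$ in the first $r$ days of their infection. The latent period ensures that (1) has a unique solution, constructed on successive intervals of length $\delta$.

Model (1) is a threshold form of the Kermack–McKendrick model with static heterogeneity [17]. Poisson exposures give exponential thresholds. A leaky vaccine multiplies the threshold by a constant, and an all-or-nothing vaccine sets it to infinity in some people. We allow any joint distribution of the thresholds under the two treatments. Because $Q_i\ge0$, nobody is infected without exposure, which is the exposure necessity condition of [4]. The model excludes waning and reinfection, and requires vaccinees to behave under the policy as they did in the trial.

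## Causal Parameters

Let $Y^{a,p}$ be the eventual outcome of a random person given treatment $a$ when the population follows $p$. For individual $i$ it equals $Y_i1(T_i^p<\infty)$. The usual effects under interference [1,2] are the following contrasts.

- The *direct effect* compares $\mathbb E(Y^{1,p})$ with $\mathbb E(Y^{0,p})$.
- The *indirect effect* compares $\mathbb E(Y^{0,p})$ with $\mathbb E(Y^{0,0})$.
- The *total effect* compares $\mathbb E(Y^{1,p})$ with $\mathbb E(Y^{0,0})$.
- The *overall effect* compares $\mathbb E\{p_LY^{1,p}+(1-p_L)Y^{0,p}\}$ with $\mathbb E(Y^{0,0})$.

The placebo arm gives $\mathbb E(Y^{0,0})$ if follow-up covers the epidemic, and a lower bound otherwise. Our target is therefore $\mathbb E(Y^{a,p}\mid L=l)$ for $p\ne0$.

A population is *compatible* if it satisfies the stated assumptions and reproduces the distribution of the trial data. A bound is *sharp* if a compatible population attains it.

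## Identification

Only certain averages of the kernel $K$ matter. Define the *profile* of individual $i$ as $w_i=(B_i,k_i)$, where

$$k_i(o;r)=\mathbb E\{K_{ij}(r)\mid O_j=o\}.$$

This is the mean exposure that $i$ receives from a source who would have had record $o$ in the trial. It does not depend on the policy, because the record includes stratum and treatment. We begin with a simple restriction on profiles.

**Assumption (Exchangeable sources).** Each individual has an unknown nonzero vector $z_i\in[0,\infty)^d$ such that

$$B_i(t)=\sum_m z_{im}\epsilon_m(t),\qquad k_i(o;r)=z_{im}\,\kappa^a\,G(r)/\pi_m \tag{2}$$

for records $o$ with stratum $m$ and treatment $a$. The generation interval distribution $G$, the relative infectiousness $\kappa\ge0$ of vaccinated cases, and the cumulative infectiousness $\epsilon_m$ of initial and imported cases are known.

Thus, within a stratum and arm, early and late cases are on average alike as sources. The contact vectors $z_i$ are arbitrary and may be associated with thresholds in any way. Define

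$$X_m(t)=\epsilon_m(t)+\int F_m^0(t-r)\,dG(r),\qquad I_m(t)=\epsilon_m(\infty)+F_m^0(t)-X_m(t),$$

$$\Delta_m(t)=F_m^0(t)-\kappa F_m^1(t),\qquad D_m(t)=p_m\Delta_m(t)-I_m(t).$$

The quantity $X_m(t)$ is the infectiousness already spent by time $t$, which we take to be strictly increasing on $[0,H)$. The quantity $I_m(t)$ is the infectiousness still to be spent. We call it the *prevalence*, since it is the ordinary prevalence of active infection when the latent period is fixed, the infectious period is exponential and there is no importation. For $\kappa=1$, $\Delta_m$ is the risk difference in the trial.

### Point identification

**Proposition 1 (A policy is a stopped trial).** Suppose that randomization, (1) and (2) hold with $d=1$, and that

$$\tau=\min\{t\le H:\ p\,\Delta(t)\ge I(t)\} \tag{3}$$

exists. Then an individual is ever infected under $p$ if and only if $T_i<\tau$. Consequently,

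$$\mathbb E(Y^{a,p})=\mathbb E\{Y1(T<\tau)\mid A=a\},\qquad a=0,1.$$

The time course is also identified: $T_i^p<t$ if and only if $T_i<c(t)$, where $c(t)=0$ for $t\le0$ and

$$X\{c(t)\}=\epsilon(t)+\int (F^0-p\Delta)\{c(t-r)\}\,dG(r). \tag{4}$$

The proof is in Appendix A.

### Remark on Proposition 1

Coverage $I(t)/\Delta(t)$ confines the epidemic to the people infected by day $t$ of the trial. For $\kappa=1$, this is *the prevalence times the number needed to vaccinate*. During exponential growth, $X=F^0/R_0$ [18], and the ratio reduces to the classical threshold $(1-1/R_0)/\mathrm{VE}$. Later days give the rest of the relation between coverage and risk. No data after day $\tau$ are used.

Proposition 1 also says how the CECE generalizes. Under the conditions of [4], applied in the vaccinated population, the relative CECE is $\mathbb E(Y^{1,p})/\mathbb E(Y^{0,p})$. It therefore equals the trial's risk ratio on day $\tau$, which can differ from the ratio at the end of follow-up.

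### Unknown mixing between strata

**Proposition 2 (Unknown contact patterns).** Suppose that randomization, (1) and (2) hold. Let

$$\underline\tau=\min\{t\le H: D_m(t)\ge0\text{ for some }m\},\qquad \overline\tau=\min\{t\le H: D_m(t)\ge0\text{ for all }m\},$$

and suppose that $\overline\tau$ exists. Then, for all $l$ and $a$, the bounds

$$\mu_l^a(\underline\tau)\le\mathbb E(Y^{a,p}\mid L=l)\le\mu_l^a(\overline\tau)$$

hold and are sharp.

### Remark on Proposition 2

Call a policy *balanced* if all the $D_m$ vanish at a common time $t$. If no stratum crosses zero earlier, the bounds coincide. Thus, whenever the ratios $I_l/\Delta_l$ are positive and strictly decreasing, a feasible allocation $p_l=I_l(t)/\Delta_l(t)$ has point identified effects without any knowledge of the contact matrix.

The upper bound also gives the minimax use of a limited supply, among policies for which $\overline\tau$ exists. For each $t$, minimize $\sum_l\pi_l\{(1-p_l)\mu_l^0(t)+p_l\mu_l^1(t)\}$ subject to the supply constraint and $p_l\Delta_l(t)\ge I_l(t)$ for all $l$. This is a linear program. Then minimize over $t$. The result is minimax because the objective is nondecreasing in $t$ and equals the worst-case risk at $t=\overline\tau$.

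### General knowledge of transmission

We now drop (2). Suppose only that the profiles in stratum $l$ belong to a given nonempty set $\mathcal W_l$. Its members $w=(b,k)$ have the regularity properties imposed on $(B_i,K_{ij})$. For $t\le H$ and $c\in[0,H]^d$, define

$$\Lambda^w(t)=b(t)+\mathbb E_0\{k(O_j;t-T_j)1(T_j<t)\},$$

$$\Omega^w(c)=b(\infty)+\mathbb E_p\{k(O_j;\infty)1(T_j<c_{L_j})\}.$$

The first is the exposure received by day $t$ of the trial. The second is the total exposure that would be received under $p$ if the infected were those with $T_j<c_{L_j}$. By randomization, both can be computed from the trial for any $w$. We take each $\Lambda^w$ to be strictly increasing on $[0,H)$.

The trial day on which the first quantity reaches the second is

$$h^w(c)=\sup\{t\in[0,H):\Lambda^w(t)<\Omega^w(c)\},\qquad \sup\emptyset=0.$$

Put $\underline h_l=\inf_{w\in\mathcal W_l}h^w$ and $\overline h_l=\sup_{w\in\mathcal W_l}h^w$. Both $\underline h$ and $\overline h$ are nondecreasing maps of $[0,H]^d$ into itself. By Tarski's theorem [19], such a map $h$ has a least vector $c$ with $h(c)\le c$, and this vector is a fixed point. Denote these vectors by $\underline c$ and $\overline c$.

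The upper bound needs an analogue of positivity, which can be checked from the data.

**Assumption (Overlap).** For all $l$ and $w\in\mathcal W_l$,

$$\Omega^w(\overline c)\le\Lambda^w(H). \tag{5}$$

**Proposition 3 (Sharp bounds for arbitrary sets of profiles).** Suppose that randomization and (1) hold, and that all profiles in stratum $l$ belong to $\mathcal W_l$.

(i) Everyone with $T_i<\underline c_{L_i}$ is infected under $p$. Under (5), everyone infected under $p$ has $T_i<\overline c_{L_i}$. Hence

$$\mu_l^a(\underline c_l)\le\mathbb E(Y^{a,p}\mid L=l)\le\mu_l^a(\overline c_l).$$

(ii) In some compatible population, the individuals infected under $p$ are exactly those with $T_i<\underline c_{L_i}$. Under (5), in some compatible population they are exactly those with $T_i<\overline c_{L_i}$. Each bound is therefore attained simultaneously for all strata, arms and outcomes.

(iii) If (5) fails for some $w\in\mathcal W_l$, then in some compatible population all of stratum $l$ is infected under $p$.

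The proof is in Appendix A.

### Remark on Proposition 3

The map $h^w$ is unchanged when $w$ is multiplied by a positive constant. If profiles are known up to individual scale, as with a known contact matrix, then $\underline c=\overline c$ and every policy with overlap is point identified. This includes profiles proportional to a measured marker $V$, in which case infectiousness may be associated with susceptibility in any way.

Uncertainty about $G$ or $\kappa$ is handled by enlarging $\mathcal W_l$. For example, if we know only that $\kappa\le1$, the sharp bounds follow from (3) with $\kappa=0$ and $\kappa=1$.

Some restriction on profiles is unavoidable. If $\mathcal W_l$ contains a profile with $k=0$, then $\overline c_l=H$, and no indirect protection is guaranteed in stratum $l$.

## Sensitivity Analysis

Condition (2) fails when unmeasured traits affect both the time of infection and whom a case exposes. Take $d=1$, and suppose only that

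$$B_i=z_iv_i^*\,\epsilon,\qquad k_i(o;r)=z_i\,v_i(o)\,G(r),\qquad z_i>0,\quad v_i^*,\,v_i(o)\in[1,\Gamma]. \tag{6}$$

This allows hidden mixing patterns, hidden differences in infectiousness and an unknown vaccine effect on infectiousness, with combined size at most $\Gamma$. Compute $D$ with $\kappa=1$, and let

$$D^+(t)=\mathbb E[\{G(t-T)-(1-p)\}_+\mid A=0],\qquad D^-(t)=D^+(t)-D(t).$$

**Proposition 4 (Bounded departures from exchangeable sources).** Replace (2) by (6). The bounds of Proposition 2 hold and are sharp when $\underline\tau$ is the first time with $\Gamma D^+\ge D^-$ and $\overline\tau$ is the first time with $D^+\ge\Gamma D^-$, provided the latter exists.

Thus $D^+(t)/D^-(t)$ measures how large a departure the conclusion from day $t$ can withstand.

### Transmission within households

Model (1) does not describe repeated contact within small groups. Take $d=1$, and suppose that the population consists of households with at most $N$ members, in which

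$$\Lambda_i^p(t)=z_i\big[\epsilon(t)+\mathbb E_p\{G(t-T_j^p)\}\big]+\sum_{j\sim i}K^*_{ij}(t-T_j^p).$$

The sum is over the other members of the household. The $K^*_{ij}$ are arbitrary continuous nondecreasing functions that vanish up to $\delta$ and are constant after a known time $\bar r$.

Suppose the trial randomizes a sample of households either to placebo or to the policy $p$, and compute $X$ from the placebo households. In each policy household, let $\sigma(t)$ be the first time $s\ge t$ such that no member was infected during $(s-\bar r,s)$. Let $F^*(t)$ be the proportion of people in these households who are infected before $\sigma(t)$.

**Proposition 5 (Households).** If $t+N\bar r\le H$ and $\epsilon(\infty)+F^*(t)\le X(t)$, then the proportion of the population ever infected under $p$ is at most $F^*(t)$.

This bound accounts for transmission between households, which the partial interference assumption [2] rules out. Both propositions are proved in Appendix B.

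## Time-Varying Contact Rates

We now let contact rates depend on calendar time. Keep the infection rule in (1), and let

$$\Lambda_i^p(t)=\sum_m\int_0^t z_{im}(s)\,dX_m^p(s),\qquad X_m^p(t)=\epsilon_m(t)+\mathbb E_p\{\zeta_jG(t-T_j^p)\mid L_j=m\}. \tag{7}$$

Here $z_{im}(s)\ge0$ is a locally bounded contact rate, and $\zeta_j\ge0$ is an integrable infectiousness. Both are unobserved. Write $T^a$ and $\zeta^a$ for a random person's trial infection time and infectiousness under treatment $a$.

**Proposition 6 (Declining contacts and more infectious early cases).** Suppose that randomization and (7) hold, with every $z_{im}$ nonincreasing and $G(\bar r)=1$. Suppose that $\zeta^1\le\zeta^0$ and $\mathbb E(\zeta^0\mid L,T^0,T^1)=v_L(T^0)$, with each $v_l$ nonincreasing. Let $\tau\le H$ be a finite time such that, in every stratum,

- $\epsilon_m(\tau)=\epsilon_m(\infty)$;
- $F_m^1\le F_m^0$ on $[0,\tau]$, and $F_m^1(\tau)\le F_m^0(\tau-\bar r)$;
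- $p_m\{F_m^0(\tau)-F_m^1(\tau)\}\ge I_m(\tau)$.

Then everyone infected under $p$ has $T_i<\tau$.

The condition on $\zeta$ covers the familiar situation in which one unmeasured contact rate $Z$ drives both acquisition and transmission. To see this, let $d=1$ and $\zeta^a=Z$, and let the hazard be proportional to $Z$. Let the vaccine multiply the hazard by a random factor in $[0,1]$ that is independent of $Z$. The mean of $Z$ among unvaccinated people infected at exposure $q$ is $\mathbb E(Z^2e^{-qZ})/\mathbb E(Ze^{-qZ})$, which is nonincreasing in $q$. The simple coverage formula is then conservative, whatever the two distributions are.

For a leaky vaccine, contact rates may also rise, because the comparison of the arms reveals the exposure.

**Proposition 7 (Leaky vaccines).** Suppose that randomization and (7) hold with $\zeta_j=\kappa^{A_j}$ and $z_{im}(s)=\beta(s)C_{L_im}$, where $\beta$ is positive and continuous and $C$ is nonnegative and invertible. Suppose that

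$$P(Q<\lambda\mid A=a,L=l)=\Psi_l(\theta_l^{\,a}\lambda),\qquad \Psi_l(\lambda)=1-\mathbb E(e^{-\lambda Z}\mid L=l),$$

with $\theta_l\in(0,1)$, $Z\ge0$ and $\mathbb E(Z\mid L)=1$. Suppose that $X_1,\dots,X_d$ are linearly independent on $[0,H)$, with continuous positive derivatives. Then $\theta_l$, $\Psi_l$ and $\beta(\cdot)C$ on $[0,H)$ are identified. So are the infection risks before $H$ in every stratum and arm, under every policy.

The step that recovers cumulative exposure is the mixed proportional hazards argument of Elbers and Ridder [20]. Both propositions are proved in Appendix C, where we also show that contact rates and thresholds cannot both be left unrestricted.

## Estimation

Treat $G$, $\epsilon$ and $\kappa$ as known. Replace $F^a$ and $\mu^a$ by empirical means, and let $\hat\tau=\inf\{t:\hat D(t)\ge0\}$.

**Proposition 8 (Parametric rate).** In the setting of Proposition 1, suppose that $0<\tau<H$ and that $Y1(T<H)$ has finite variance. Suppose that $D$ and $\mu^a$ are differentiable at $\tau$, with $D'(\tau)>0$. Then

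$$\hat\mu^a(\hat\tau)-\mathbb E(Y^{a,p})=\hat\mu^a(\tau)-\mu^a(\tau)-\frac{(\mu^a)'(\tau)}{D'(\tau)}\hat D(\tau)+o_P(n^{-1/2}).$$

In particular, the estimator is root-$n$ consistent and asymptotically normal.

When early events are few, it is safer to prespecify a day $t$. The required coverage $I(t)/\Delta(t)$ is then a ratio of combinations of means, for which standard intervals apply.

One might hope that the gap in Proposition 2 arises only from unusual threshold distributions. The next result shows that balance remains necessary for the parametric rate under Poisson exposures.

**Proposition 9 (Unbalanced policies).** Let $H<\infty$, and let the trial record only $(L,A,\min(T,H))$. Suppose that $B_i=z_i\cdot\epsilon$ and $K_{ij}=z_{i,L_j}G/\pi_{L_j}$, and that in each stratum and arm the thresholds are standard exponential and independent of $z_i$. Suppose that all $\epsilon_m(\infty)>0$ and that $X$ is continuously differentiable. Let $p$ be unbalanced, and let the contact vectors of vaccinees have a Lebesgue density in some stratum with $p_l>0$.

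Write $\rho$ for the proportion ever infected under $p$. For every $M$ there are populations $P_n$ of the same form, whose trial distributions lie within Hellinger distance $n^{-1/2}$ of the true one, with the following property. For any estimator and all large $n$, the event $\sqrt n\,|\hat\rho-\rho|>M$ has probability at least $1/5$ under either the true population or $P_n$.

Proofs are in Appendix D.

## Example: Two Vaccines with the Same Efficacy

Consider one stratum with negligible seeding and $\kappa=1$. Let the hazard be $4Z\,dX(t)$, with $Z$ standard exponential. The placebo risk is $F^0=4X/(1+4X)$, which ends at 0.75.

Compare an all-or-nothing vaccine that protects half of its recipients with a leaky vaccine that multiplies the hazard by 0.2. Both end with risk 0.375, so both have 50% efficacy. Their curves differ, however. On the day when $X=x$, the ratio $I/\Delta$ is $(3-4x)/2$ for the first vaccine and $(3-4x)(1+0.8x)/3.2$ for the second. Proposition 1 gives these eventual risks in the whole population.

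| Coverage | Direct protection only | All-or-nothing | Leaky |
|---|---|---|---|
| 0.50 | 0.563 | 0.500 | 0.457 |
| 0.75 | 0.469 | 0.375 | 0.250 |
| 0.95 | 0.394 | 0.275 | 0 |

An analyst obtains the last two columns from the trial curves and $G$, without knowing the distribution of $Z$ or the mode of action. In contrast, a homogeneous leaky model fitted to the two final risks has $R_0=1.85$ and a hazard ratio of 0.34. It wrongly predicts that 70% coverage with either vaccine prevents the epidemic.

## Discussion

A blinded trial contains more information about vaccination policy than its efficacy estimate conveys. Under stable thresholds, the dated infections in the two arms stand in for the unknown contact rates, susceptibility distribution and mode of action. What remains to be assumed concerns cases as sources of infection, and Proposition 3 converts any restriction on their profiles into sharp bounds.

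The results have limits. They describe a deterministic large-population epidemic, and we have not proved them for arbitrary finite networks. Unmeasured spatial structure can violate (2) severely, since early cases then mostly expose other early cases. The populations that attain our bounds may also have a vaccine that protects differently against different sources, so narrower bounds may follow if this is excluded.

The formulas require infections, including asymptomatic ones, and participants who represent every stratum that contributes to transmission. Trials intended to inform policy would therefore gain from regular testing, broad enrollment and measurements of infectiousness.

## Appendix A. Proofs of the identification results

Fix $p$, and let $\mathcal I=\{i:T_i^p<\infty\}$. For a measurable set $S$ of individuals, put

$$\Omega_i(S)=B_i(\infty)+\mathbb E_p\{K_{ij}(\infty)1(j\in S)\}.$$

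Write $S(c)=\{i:T_i<c_{L_i}\}$.

**Lemma 1.** We have $\mathcal I=\{i:Q_i<\Omega_i(\mathcal I)\}$. If $Q_i\ge\Omega_i(S)$ for all $i\notin S$, then $\mathcal I\subseteq S$.

*Proof.* Monotone convergence gives $\Lambda_i^p(\infty)=\Omega_i(\mathcal I)$, which proves the first claim.

For the second, suppose that everyone infected before $s\delta$ belongs to $S$, as is true for $s=0$. Only these individuals contribute to exposure up to time $(s+1)\delta$. Hence $\Lambda_i^p\{(s+1)\delta\}\le\Omega_i(S)\le Q_i$ for $i\notin S$. So everyone infected before $(s+1)\delta$ belongs to $S$, and the claim follows by induction. ∎

**Lemma 2.** Let $i$ have profile $w$. Then $\Lambda_i^0=\Lambda^w$ on $[0,H]$ and $\Omega_i\{S(c)\}=\Omega^w(c)$. If $i$ is a case, then

$$T_i<h^w(c)\iff Q_i<\Omega^w(c).$$

If $i$ is not a case, then $Q_i\ge\Lambda^w(H)$.

*Proof.* The two identities follow by conditioning on $O_j$, which determines both $T_j$ and membership in $S(c)$. Since $\Lambda^w$ is continuous and nondecreasing, for $t<H$,

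$$t<h^w(c)\iff\Lambda^w(t)<\Omega^w(c). \tag{8}$$

For a case, (1) and continuity give $Q_i=\Lambda^w(T_i)$, so we may apply (8) with $t=T_i$. The last claim is (1) with $t=H$. ∎

*Proof of Proposition 3(i).* Let $c_l$ be the largest number in $[0,H]$ such that everyone in stratum $l$ with $T_i<c_l$ belongs to $\mathcal I$. Thus $S(c)\subseteq\mathcal I$.

Suppose that $i$ is in stratum $l$, has profile $w$, and satisfies $T_i<\underline h_l(c)$. Then $T_i<h^w(c)$, so Lemma 2 gives $Q_i<\Omega^w(c)\le\Omega_i(\mathcal I)$. By Lemma 1, $i\in\mathcal I$. Maximality of $c$ now gives $\underline h(c)\le c$. Therefore $\underline c\le c$ and $S(\underline c)\subseteq\mathcal I$.

For the upper bound, take $i\notin S(\overline c)$, in stratum $l$ with profile $w$. If $i$ is a case, then $T_i\ge\overline c_l\ge h^w(\overline c)$, so $Q_i\ge\Omega^w(\overline c)$ by Lemma 2. If $i$ is not a case, then $Q_i\ge\Lambda^w(H)\ge\Omega^w(\overline c)$ by (5). Lemma 1 gives $\mathcal I\subseteq S(\overline c)$.

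Multiplying the indicators of these sets by $Y_i$ and using randomization gives the bounds. ∎

*Proof of Proposition 3(ii) and (iii).* We first show that any assignment of profiles gives a compatible population.

Let a person's traits consist of $L$ and one draw from the trial's data distribution for each arm, independent given $L$. Each individual is then either a designated case, with a designated record and outcome, or a designated non-case. Assign to each individual a profile $w=(b,k)\in\mathcal W_{L_i}$, measurably and using countably many profiles. Make the following choices.

- Set $B_i=b$.
- Set $K_{ij}=k(O_j;\cdot)$ if $j$ is a designated case, and $K_{ij}=0$ otherwise.
- Set $Q_i=\Lambda^w(T_i)$ for a designated case, and $Q_i=\infty$ otherwise.

The designated infection times generate exposure $\Lambda^w$ for an individual assigned $w$. Since $\Lambda^w$ is strictly increasing, these times solve (1) for $p=0$ up to time $H$. By uniqueness, they are the trial infection times. The population therefore reproduces the data, and each individual has the assigned profile. Below, any individual not mentioned receives a fixed member of $\mathcal W_{L_i}$.

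*Lower bound.* For each $l$, choose a sequence in $\mathcal W_l$ along which $h^w(\underline c)$ tends to $\underline h_l(\underline c)=\underline c_l$. Give a case with $T_i>\underline c_l$ the first profile in the sequence with $h^w(\underline c)\le T_i$. The cases with $T_i=\underline c_l$ form a null set, and we make them non-cases.

By Lemma 2, everyone outside $S(\underline c)$ has $Q_i\ge\Omega_i\{S(\underline c)\}$. Lemma 1 and part (i) give $\mathcal I=S(\underline c)$.

*Upper bound.* Let $c^{(0)}=0$ and $c^{(s+1)}=\overline h(c^{(s)})$. This sequence increases to a limit $c^*\le\overline c$. Monotone convergence gives $\Omega^w(c^{(s)})\uparrow\Omega^w(c^*)$, and then (8) gives $h^w(c^{(s)})\uparrow h^w(c^*)$. Taking suprema over $w$ shows that $\overline h(c^*)=c^*$. Hence $c^*=\overline c$.

For each $l$ and $s$, choose a sequence in $\mathcal W_l$ along which $h^w(c^{(s)})$ tends to $c_l^{(s+1)}$. Give a case with $c_l^{(s)}\le T_i<c_l^{(s+1)}$ the first profile in that sequence with $h^w(c^{(s)})>T_i$.

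If $S(c^{(s)})\subseteq\mathcal I$, then every such case has $Q_i<\Omega^w(c^{(s)})\le\Omega_i(\mathcal I)$, and so belongs to $\mathcal I$. By induction, $S(\overline c)\subseteq\mathcal I$. Under (5), part (i) gives equality.

*Failure of overlap.* Suppose that $\Omega^w(\overline c)>\Lambda^w(H)$ for some $w\in\mathcal W_l$. Then $\overline c_l=H$, so the preceding construction infects all cases in stratum $l$. Give the non-cases in that stratum the profile $w$ and threshold $\Lambda^w(H)$. They remain non-cases in the trial. Under $p$ they are infected, because $\Omega_i(\mathcal I)\ge\Omega^w(\overline c)>Q_i$. ∎

*Proof of Proposition 2.* Let each $\mathcal W_l$ consist of all profiles of the form (2), indexed by $z$. Since the sets do not depend on $l$, the fixed points $\underline c$ and $\overline c$ have equal coordinates. For the vector $t\mathbf 1$,

$$\Lambda^z(t)=z\cdot X(t),\qquad \Omega^z(t\mathbf 1)=\sum_mz_m\{\epsilon_m(\infty)+F_m^0(t)-p_m\Delta_m(t)\}=z\cdot\{X(t)-D(t)\}.$$

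By (8), for $t<H$ we have $h^z(t\mathbf 1)\le t$ if and only if $z\cdot D(t)\ge0$. Thus $\overline h(t\mathbf 1)\le t\mathbf 1$ exactly when all $D_m(t)\ge0$.

Also by (8), $h^z\ge\min_mh^{e_m}$, where the $e_m$ are the coordinate vectors. The infimum over $z$ is therefore attained at some $e_m$. Thus $\underline h(t\mathbf 1)\le t\mathbf 1$ exactly when some $D_m(t)\ge0$.

It follows that $\underline c=\underline\tau\mathbf 1$ and $\overline c=\overline\tau\mathbf 1$. Overlap holds because $\Omega^z(\overline\tau\mathbf 1)\le\Lambda^z(\overline\tau)\le\Lambda^z(H)$. Now apply Proposition 3. ∎

*Proof of Proposition 1.* For $d=1$, the preceding proof gives $\underline c=\overline c=\tau$, so $\mathcal I=S(\tau)$.

For the time course, note that $F^0-p\Delta=(1-p)F^0+p\kappa F^1$ is nondecreasing. If $c\le\tau$ at earlier times, the right side of (4) is at most $X(\tau)-D(\tau)\le X(\tau)$. So (4) recursively defines $c(t)\le\tau$.

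Suppose that the claimed equivalence holds up to time $s\delta$. Everyone infected before then is a case whose time $T_j^p$ is determined by $T_j$. For $t\le(s+1)\delta$, conditioning on $O_j$ and using (2) gives

$$\Lambda_i^p(t)=z_i\Big[\epsilon(t)+\int\mathbb E_p\{\kappa^{A_j}1(T_j^p<t-r)\}\,dG(r)\Big]=z_iX\{c(t)\}=\Lambda_i^0\{c(t)\}.$$

By (1), the equivalence holds up to $(s+1)\delta$. ∎

## Appendix B. Proofs for the sensitivity analyses

*Proof of Proposition 4.* We may take $z_i=1$. For a profile $w$ with weights $v^*$ and $v$,

$$\begin{aligned}\Lambda^w(t)-\Omega^w(t)={}&\mathbb E[v(O)\{G(t-T)-(1-p)\}1(T<t)\mid A=0]\\&-p\,\mathbb E\{v(O)1(T<t)\mid A=1\}-v^*\{\epsilon(\infty)-\epsilon(t)\}.\end{aligned}$$

With unit weights, the positive contributions sum to $D^+(t)$ and the negative ones to $-D^-(t)$. Over all admissible weights, the minimum is therefore $D^+-\Gamma D^-$ and the maximum is $\Gamma D^+-D^-$. Both are attained.

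Let $t<H$. By (8), $\overline h(t)\le t$ exactly when the minimum is nonnegative. If the maximum is nonnegative, then $\underline h(t)\le t$.

If the maximum is negative, use the inequality $\Lambda^w(s)-\Lambda^w(t)\le\Gamma\{X(s)-X(t)\}$ for $s>t$. It yields one $s>t$ with $\Lambda^w(s)<\Omega^w(t)$ for all $w$, so $\underline h(t)>t$.

This identifies $\underline c$ and $\overline c$. Overlap follows as in the proof of Proposition 2, and Proposition 3 applies. ∎

*Proof of Proposition 5.* A household has at most $N$ infections, so $\sigma(t)\le t+N\bar r$ and $F^*(t)$ is observed.

For each household in the population, with treatments drawn according to $p$, consider the course it would follow in the trial. Let $S$ consist of the individuals infected before $\sigma(t)$ in that course. The population share of $S$ is $F^*(t)$.

By time $\sigma(t)$, the members of $S$ have delivered all of their exposure within the household. For $i\notin S$, the infection rule therefore gives

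$$Q_i\ge z_iX\{\sigma(t)\}+\sum_{j\sim i,\,j\in S}K^*_{ij}(\infty)\ge z_i\{\epsilon(\infty)+F^*(t)\}+\sum_{j\sim i,\,j\in S}K^*_{ij}(\infty).$$

The last expression bounds the exposure of $i$ under $p$ for as long as only members of $S$ have been infected. The induction in Lemma 1 gives $\mathcal I\subseteq S$. ∎

## Appendix C. Proofs for time-varying contact rates

*Proof of Proposition 6.* Fix a stratum and suppress its index. Let $q$ be the quantile function of $T^0$, and put $\psi(x)=\int_0^xv\{q(y)\}\,dy$. This function is concave and nondecreasing.

Because $v$ is nonincreasing, the integral of $v(T^0)$ over an event of probability $x$ is at most $\psi(x)$. Hence

$$\mathbb E\{\zeta^01(T^0<t)\}=\psi\{F^0(t)\},\qquad \mathbb E\{\zeta^11(T^1<t)\}\le\psi\{F^1(t)\}.$$

In particular, $X^0(t)=\epsilon(t)+\int\psi\{F^0(t-r)\}\,dG(r)$. Put $M(t)=\mathbb E_p\{\zeta_j1(T_j<t)\}$. Since $F^1\le F^0$, we have $M(t)\le\psi\{F^0(t)\}$ for $t\le\tau$.

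Let $\ell$ be the nondecreasing affine function that agrees with $\psi$ at $F^1(\tau)$ and $F^0(\tau)$, taken to be constant if these points coincide. For $0\le r\le\bar r$, the value $F^0(\tau-r)$ lies between the two points. Concavity and the coverage condition give

$$\int\psi\{F^0(\tau-r)\}\,dG(r)\ge\ell\{F^0(\tau)-I(\tau)\}\ge\ell\{(1-p)F^0(\tau)+pF^1(\tau)\}\ge M(\tau).$$

Thus, in every stratum,

$$\epsilon(\infty)+M(\tau)\le X^0(\tau). \tag{9}$$

We now show that $X_m^p(t)\le X_m^0(t\wedge\tau)$ for all $m$ and $t$. Suppose that this holds up to time $s\delta$, as it does for $s=0$. A nonincreasing $z_{im}$ is a nonnegative mixture of indicators of initial intervals. Hence $\Lambda_i^p(t)\le\Lambda_i^0(t\wedge\tau)$ for $t\le s\delta$. For such $t$, $T_i^p<t$ implies $T_i<t\wedge\tau$. So for $t\le(s+1)\delta$,

$$X_m^p(t)\le\epsilon_m(t)+\int M_m\{(t-r)\wedge\tau\}\,dG(r).$$

For $t\le\tau$, the right side is at most $X_m^0(t)$. For any $t$, it is at most $X_m^0(\tau)$ by (9). This completes the induction, and shows that $T_i^p<\infty$ implies $T_i<\tau$. ∎

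*Proof of Proposition 7.* Let $\Lambda_l$ be the common trial exposure in stratum $l$. It is continuous and strictly increasing, with $F_l^0=\Psi_l(\Lambda_l)$ and $F_l^1=\Psi_l(\theta_l\Lambda_l)$. The identified function $\phi=F_l^1\circ(F_l^0)^{-1}$ satisfies $\phi\{\Psi_l(\lambda)\}=\Psi_l(\theta_l\lambda)$. Since $\Psi_l'(0)=1$,

$$\theta_l=\lim_{x\downarrow0}\frac{\phi(x)}{x},\qquad \Lambda_l(t)=\lim_{s\to\infty}\theta_l^{-s}\,\phi^{\circ s}\{F_l^0(t)\},$$

where $\phi^{\circ s}$ is the $s$-fold composition. This identifies $\Psi_l$ on an interval. It is then identified everywhere, because it is analytic on $(0,\infty)$.

The trial value of $X^p$ is the identified function $X$, and $\Lambda'(t)=\beta(t)CX'(t)$. If $(\tilde\beta,\tilde C)$ also satisfies this equation, then

$$C^{-1}\tilde C\,X'(t)=\{\beta(t)/\tilde\beta(t)\}\,X'(t).$$

The continuous function $\beta/\tilde\beta$ takes values among the finitely many eigenvalues of $C^{-1}\tilde C$, so it is constant. By linear independence, the vectors $X'(t)$ span $\mathbb R^d$. Hence $\tilde\beta\tilde C=\beta C$.

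Finally, under any policy,

$$X_m^p(t)=\epsilon_m(t)+\int\big[(1-p_m)\Psi_m\{\Lambda_m^p(t-r)\}+p_m\kappa\Psi_m\{\theta_m\Lambda_m^p(t-r)\}\big]dG(r).$$

Together with (7), this determines $\Lambda^p$ on successive intervals of length $\delta$ up to $H$. The risks are $\Psi_l\{\theta_l^{\,a}\Lambda_l^p(t)\}$. ∎

*Contact rates and thresholds cannot both be unrestricted.* Let $d=1$, $H<\infty$ and $\zeta=1$. Suppose that $\epsilon$ and $X$ have continuous positive derivatives on $[0,H]$. For any $\gamma>0$, the choices $z_i(s)=e^{\gamma s}$ and $Q_i=\Lambda^0(T_i)$ for cases, with $Q_i=\infty$ otherwise, reproduce the trial data.

Under any policy, $\Lambda^p(H)\ge\int_0^He^{\gamma s}d\epsilon(s)$. For any fixed $t<H$, this exceeds $\Lambda^0(t)$ when $\gamma$ is large. All individuals with $T_i<t$ are then infected, so no positive amount of indirect protection is implied.

## Appendix D. Proofs for estimation

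*Proof of Proposition 8.* We have

$$\hat D(t)=\hat X(t)-\epsilon(\infty)-(1-p)\hat F^0(t)-p\kappa\hat F^1(t).$$

The functions $1(T<t)$, $Y1(T<t)$ and $G(t-T)$ are monotone in $t$ and have square-integrable envelopes. They therefore form Donsker classes [21, Chapter 19]. They are also continuous in $t$ in mean square. Thus $\sup_t|\hat D-D|=O_P(n^{-1/2})$, and the empirical processes are asymptotically equicontinuous at $\tau$.

The function $D$ is continuous, negative before $\tau$, and has $D'(\tau)>0$. It follows that $\hat\tau-\tau=O_P(n^{-1/2})$. Uniformly over $|t-\tau|\le Mn^{-1/2}$, for any fixed $M$,

$$\hat D(t)=\hat D(\tau)+D'(\tau)(t-\tau)+o_P(n^{-1/2}).$$

Hence $\hat\tau-\tau=-\hat D(\tau)/D'(\tau)+o_P(n^{-1/2})$. The same expansion of $\hat\mu^a$ gives the stated formula, and the central limit theorem gives normality. ∎

*Proof of Proposition 9.* Let $\Phi_m(x)=\mathbb E_p(1-e^{-z_j\cdot x}\mid L_j=m)$. The total infectiousness $x$ under $p$ solves

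$$x=\epsilon(\infty)+\Phi(x), \tag{10}$$

and $\rho=\sum_m\pi_m\{x_m-\epsilon_m(\infty)\}$. The map $\Phi$ is nondecreasing and concave, with $\Phi(0)=0$.

The solution of (10) is unique. Otherwise, label two solutions so that $s=\min_mx_m'/x_m<1$. Then $x'\ge\epsilon(\infty)+s\Phi(x)>sx$ in every coordinate, a contradiction.

The Jacobian $J$ of $\Phi$ at $x$ is nonnegative and satisfies $Jx\le\Phi(x)<x$, so its spectral radius is below one. Also, $x$ is not on the curve $X([0,H])$, because substituting $x=X(t)$ into (10) gives $D(t)=0$.

Let $\nu$ be the distribution of contact vectors among vaccinees in the specified stratum. Replace it by $(1+\eta g)\,d\nu$, where $g$ is bounded and has mean zero. This leaves the epidemic around the trial unchanged. The implicit function theorem applied to (10) gives

$$\frac{d\rho}{d\eta}\Big|_{\eta=0}=-\gamma\int g(z)e^{-z\cdot x}d\nu(z),\qquad \gamma=p_l\,\pi^\top(\mathrm{Id}-J)^{-1}e_l>0. \tag{11}$$

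Write $\tilde T=\min(T,H)$ and $\bar g=\mathbb E\{g(z)\mid\tilde T\}$, with expectations taken in that stratum and arm. The likelihood ratio of one observation is $1+\eta\bar g$ in that group and 1 elsewhere.

We claim that (11) is unbounded over $\|\bar g\|_2\le1$. This is the usual adjoint criterion for semiparametric models [21, Chapter 25], which we verify directly. If (11) were bounded, the Riesz representation theorem would give a square-integrable $\varphi$, after adding a constant, such that for $\nu$-almost every $z$,

$$e^{-z\cdot x}=\mathbb E\{\varphi(\tilde T)\mid z\}=\int_0^H\varphi(t)\,z\cdot X'(t)\,e^{-z\cdot X(t)}dt+\varphi(H)e^{-z\cdot X(H)}. \tag{12}$$

The density of $T$ on $[0,H)$ is at least a positive constant times $\sum_mX_m'(t)$. So each $\varphi X_m'$ is integrable, and both sides of (12) are entire functions of $z$. They agree on a set of positive Lebesgue measure, and hence everywhere.

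The left side is the Laplace transform of the point mass at $x$. The right side is the Laplace transform of the compactly supported distribution

$$f\mapsto-\int_0^H\varphi(t)\,\nabla f\{X(t)\}\cdot X'(t)\,dt+\varphi(H)f\{X(H)\},$$

whose support lies in $X([0,H])$. Uniqueness of these transforms puts $x$ on that curve, a contradiction. This proves the claim.

Choose $g$ with $\|\bar g\|_2\le1$ for which (11) exceeds $2M$ in absolute value. Let $P_n$ correspond to $\eta=n^{-1/2}$. For large $n$, the two values of $\rho$ differ by more than $2M/\sqrt n$. The chi-squared divergence for one observation is at most $1/n$, which gives the Hellinger bound.

For the whole sample, the second moment of the likelihood ratio is at most $(1+1/n)^n\le e$. By Cauchy–Schwarz, every event $\mathcal E$ satisfies $P_n(\mathcal E)\le\{eP(\mathcal E)\}^{1/2}$, where $P$ is the true law. Take $\mathcal E$ to be the event that $\hat\rho$ is within $M/\sqrt n$ of the value under $P_n$. If both error probabilities were below $1/5$, then $P_n(\mathcal E)>4/5$ and $P(\mathcal E)<1/5$. This is impossible, because $(e/5)^{1/2}<4/5$. ∎
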